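\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Isotriviality over $\mathcal{A}_g(n)$ from a rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\def\Agn{\mathcal{A}_g(n)}
\def\B{\mathbb{B}}
\def\C{\mathbb{C}}
\def\Charac{\mathcal{S}}
\def\Proj{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Ql{\mathbb{Q}_\ell}
\def\Stru{\mathcal{O}}
\def\Z{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Rapion's theorem on the isotriviality of families of smooth projective curves over $\Agn$. It works in every characteristic not dividing $n$ and needs no separability assumption. The point is that, in positive characteristic, a morphism from $\Agn$ to a quasiprojective scheme is constant as soon as it contracts the rational curves. Independently, we give a short proof of Rapion's description of the base loci of the logarithmic cotangent bundle of a locally symmetric variety.
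\end{abstract}

\section{Introduction}

Let $k$ be a field, let $V$ be a $k$-variety (integral, separated and of finite type), and let $h \geq 2$. A \emph{family of smooth projective curves} of genus $h$ over $V$ is a smooth projective $V$-scheme with geometrically connected fibers of dimension $1$ and genus $h$. It defines a morphism $V \to M_h \otimes k$, where $M_h$ is the coarse moduli scheme of such curves, which is quasiprojective over $\Z$ \cite{git}. The family is \emph{isotrivial} if this morphism is constant. This can be checked over an algebraic closure of $k$.

\bigskip

Fix $g \geq 2$ and $n \geq 3$, and set $R := \Z[1/n, e^{2i\pi/n}]$. We write $A = \Agn$ for the moduli scheme over $R$ of principally polarized Abelian varieties of dimension $g$ with a symplectic level $n$ structure. For an $R$-algebra $B$, we set $A_B := A \otimes_R B$. Our main result is the following.

\begin{thm}\label{thm:iso}
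Let $g, h \geq 2$ and $n \geq 3$. For every field $k$ over $R$, every family of smooth projective curves of genus $h$ over $A_k$ is isotrivial.
\end{thm}

If $\Agn$ is viewed over $\Z[1/n]$ instead, its geometric fibers are disjoint unions of varieties $A_k$. The theorem therefore applies to each connected component of $\Agn \otimes_\Z k$, for any field $k$ of characteristic not dividing $n$. Rapion \cite[Theorem 1.1]{rapion} proved it for separable families, outside an unspecified finite set of positive characteristics depending on $g$, $h$ and $n$. Over $\C$, it also follows from the superrigidity theorem of Farb and Masur \cite{farbmasur}.

\bigskip

By a theorem of Szpiro, families of smooth projective curves over $\Proj^1$ are isotrivial. In positive characteristic, Theorem \ref{thm:iso} is thus a consequence of the next statement. Characteristic $0$ follows by reduction modulo $p$.

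\begin{thm}\label{thm:contract}
Let $k$ be an algebraically closed field of positive characteristic over $R$. Let $f$ be a morphism from $A_k$ to a quasiprojective $k$-scheme. If $f \circ u$ is constant for every morphism $u : \Proj^1_k \to A_k$, then $f$ is constant.
\end{thm}

The model for the proof is a familiar fact: a morphism from a projective variety of Picard number one to a projective space is constant if it contracts a curve. The variety $A_k$ is close enough to this situation. The part of its $H^2$ fixed by $\Sp_{2g}(\Z/n)$ is a line (Proposition \ref{prop:line}), and it contains a rational curve, found by Moret-Bailly (Proposition \ref{prop:pencil}). So a morphism which contracts the translates of this curve contracts all complete curves. This is enough, because the minimal compactification of $A_k$ has a boundary of codimension at least $2$ (Lemma \ref{lem:complete}). Apart from the theorems of Szpiro and Moret-Bailly, the inputs are the second Betti number of $\Sp_{2g}(\Z)$, the compactifications of Faltings and Chai, and base change in \'etale cohomology.

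\bigskip

Moret-Bailly's curve, multiplied by a constant Abelian variety, appears in \cite[\S 8.1]{alexandre} as an obstruction to the hyperbolicity of $A_k$. The use of complete subvarieties in characteristic $p$ to study the cohomology of $\mathcal{A}_g$ is due to van der Geer (see the proof of \cite[Theorem 1]{hain}).

\bigskip

Rapion's proof is quite different. It compares the logarithmic symmetric forms on $\Agn$ with those on a covering of the moduli space of curves, and follows their vanishing loci through \'etale coverings and specialization. It rests on the theorem below, which is due to Mok \cite{mok} when $X$ is compact. Here $\Charac \subset \Proj\Omega^1_X$ is Mok's \emph{characteristic subvariety}: the set of tangent lines $[v]$ for which the Hermitian form $(w, w') \mapsto \mathrm{R}(v, \bar v, w, \bar w')$ is degenerate, where $\mathrm{R}$ is the curvature tensor of the Bergman metric.

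\begin{thm}[{\cite[Theorem 1.2]{rapion}}]\label{thm:loci}
Let $X$ be a smooth complex algebraic variety uniformized by an irreducible bounded symmetric domain of rank at least $2$. Write $X = \bar X \setminus D$, with $\bar X$ smooth and projective and $D$ a normal crossing divisor. Let $\B$ and $\B_+$ be the stable and augmented base loci of $\Stru(1)$ on $\Proj\Omega^1_{\bar X}(\log D)$. Then
\[ \B \cap \Proj\Omega^1_X = \B_+ \cap \Proj\Omega^1_X = \Charac. \]
\end{thm}

Our proof of Theorem \ref{thm:iso} does not use this result, and it is complete at the end of Section \ref{section:families}. Since Theorem \ref{thm:loci} has other applications, we also give it a short proof in Section \ref{section:loci}. There, the Schwarz lemma replaces the arithmeticity theorem, the toroidal compactifications and the estimates of Cattani--Kaplan--Schmid and Koll\'ar used in \cite{rapion}. Neither proof relies on a statement of \cite{rapion}.

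\section{Curves in Siegel modular varieties}\label{section:siegel}

We first recall some classical facts. The finite group $\Pi := \Sp_{2g}(\Z/n)$ acts on the $R$-scheme $A$ by changing the level structure. The determinant $\lambda$ of the Hodge bundle is invariant under this action.

\begin{thm}[Faltings--Chai {\cite[IV.6, V.2, V.5]{fc}}]\label{thm:fc}
\leavevmode
\begin{enumerate}
\item The scheme $A$ is the complement of a relative normal crossing divisor in a smooth proper $R$-scheme.
\item Let $k$ be an algebraically closed field over $R$. Then $A_k$ is a dense open subset of an irreducible projective variety, with complement of codimension $g$, and $\lambda$ is ample on $A_k$.
\end{enumerate}
\end{thm}

\begin{thm}[Igusa, Borel]\label{thm:betti}
For $g \geq 2$, the space $H^2(\Sp_{2g}(\Z), \Q)$ has dimension $1$.
\end{thm}

See \cite[\S 1]{hain} for $g = 2, 3$. For $g \geq 3$, see \cite{borel} with the stable range given in \cite[Theorem 2]{tshishiku}.

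\begin{thm}[Moret-Bailly {\cite{mb}}; see also {\cite[\S 9.2]{lioort}}]\label{thm:mb}
For every algebraically closed field $k$ of characteristic $p > 0$, there is a non-isotrivial principally polarized Abelian scheme of relative dimension $2$ over $\Proj^1_k$.
\end{thm}

Its fibers are the quotients $E^2/\alpha_p$, where $E$ is a supersingular elliptic curve and the tangent line to the subgroup $\alpha_p \subset E^2$ varies.

\subsection{An invariant line and a rational curve}

In the rest of this section, $k$ is an algebraically closed field over $R$. We choose a prime $\ell$ dividing $n$, so that $\ell$ is invertible in $R$, and an isomorphism $\Ql(1) \cong \Ql$ over $k$.

\begin{prop}\label{prop:line}
The space $H^2(A_k, \Ql)^\Pi$ has dimension $1$.
\end{prop}

\begin{proof}
Let $b : A \to \Spec R$ be the structure morphism. By Theorem \ref{thm:fc}.1 and base change for complements of relative normal crossing divisors \cite[Th.\ finitude, Appendice]{sga}, the sheaf $\mathrm{R}^2 b_* \Ql$ is lisse, and its stalks are the groups $H^2(A_k, \Ql)$. Its $\Pi$-invariant part is a direct summand, so it is lisse too. As $\Spec R$ is connected, we may assume $k = \C$.

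The manifold $A(\C)$ is the quotient of the Siegel half-space, which is contractible, by the free action of $\Gamma(n) := \ker(\Sp_{2g}(\Z) \twoheadrightarrow \Pi)$. Since $\Pi$ is finite,
\[ H^2(A_\C, \Ql)^\Pi = H^2(\Gamma(n), \Ql)^\Pi = H^2(\Sp_{2g}(\Z), \Ql), \]
and Theorem \ref{thm:betti} applies.
\end{proof}

\begin{prop}\label{prop:pencil}
If $k$ has positive characteristic, there is a morphism $u_0 : \Proj^1_k \to A_k$ with $\deg u_0^*\lambda > 0$.
\end{prop}

\begin{proof}
As $\Proj^1_k$ is simply connected and $n$ is invertible in $k$, every principally polarized Abelian scheme over $\Proj^1_k$ admits a symplectic level $n$ structure. The family of Theorem \ref{thm:mb} thus defines a non-constant morphism to $\mathcal{A}_2(n)_k$. By ampleness, the determinant of its Hodge bundle has positive degree. Take its product with $g - 2$ constant elliptic curves. This does not change the degree, and the resulting family defines $u_0$.
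\end{proof}

\subsection{Morphisms which contract curves}

The following lemma is standard.

\begin{lem}\label{lem:complete}
Let $V$ be an open subset of a projective $k$-variety $W$, with complement of codimension at least $2$. A morphism $f : V \to \Proj^N_k$ which is constant on every irreducible complete curve of $V$ is constant.
\end{lem}

\begin{proof}
Choose a finite surjective morphism $q : W \to \Proj^d_k$ and a closed point $x$ outside $Z := q(W \setminus V)$. As $\dim Z \leq d - 2$, the cone over $Z$ with vertex $x$ has dimension at most $d-1$. So for all closed points $y$ in a dense open subset of $V$, the line $\Lambda$ through $x$ and $q(y)$ misses $Z$.

Then $q^{-1}(\Lambda)$ is complete and contained in $V$. It is finite over $\Lambda$ and locally defined by $d - 1$ equations, so each of its irreducible components is a curve mapping onto $\Lambda$. A component through $y$ therefore meets $q^{-1}(x)$, and $f(y)$ lies in the finite set $f(q^{-1}(x))$. As $V$ is irreducible, $f$ is constant.
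\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:contract})]
We may assume that the target of $f$ is $\Proj^N_k$. Consider the class
\[ \alpha := \sum_{\gamma \in \Pi} c_1\big((f \circ \gamma)^* \Stru(1)\big) \in H^2(A_k, \Ql)^\Pi. \]
The linear form $u_0^* : H^2(A_k, \Ql)^\Pi \to H^2(\Proj^1_k, \Ql) = \Ql$ does not vanish on $c_1(\lambda)$, so it is injective by Proposition \ref{prop:line}. It vanishes on $\alpha$, because every $f \circ \gamma \circ u_0$ is constant. Hence $\alpha = 0$.

Now let $u : C \to A_k$ be the normalization of an irreducible complete curve. In $H^2(C, \Ql) = \Ql$, we have
\[ 0 = u^*\alpha = \sum_{\gamma \in \Pi} \deg\, (f \circ \gamma \circ u)^* \Stru(1). \]
The terms are nonnegative integers, so they all vanish. The term $\gamma = 1$ shows that $f \circ u$ is constant. Since $g \geq 2$, Theorem \ref{thm:fc}.2 and Lemma \ref{lem:complete} show that $f$ is constant.
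\end{proof}

\section{Families of curves}\label{section:families}

\begin{thm}[Szpiro {\cite{szpiro}}]\label{thm:szpiro}
Let $k$ be an algebraically closed field. Every family of smooth projective curves of genus $h \geq 2$ over $\Proj^1_k$ is isotrivial.
\end{thm}

Let us recall why no separability is needed here. A non-isotrivial family $q : \mathcal{C} \to \Proj^1_k$ admits a level structure, so it gives a non-constant morphism from $\Proj^1_k$ to a smooth fine moduli scheme of curves. The normalization of the image is again $\Proj^1_k$ by L\"uroth's theorem, so we may assume that this morphism is birational onto its image. Its cotangent map is then a nonzero map $q_*(\omega_{\mathcal{C}/\Proj^1}^{\otimes 2}) \to \Stru(-2)$. This is impossible, because $q_*(\omega_{\mathcal{C}/\Proj^1}^{\otimes 2})$ is nef in every characteristic \cite[Theorem 4.3]{kollar}.

\begin{proof}[Proof (of Theorem \ref{thm:iso})]
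We may assume that $k$ is algebraically closed. If it has positive characteristic, the morphism $A_k \to M_h \otimes k$ defined by the family contracts all rational curves by Theorem \ref{thm:szpiro}. It is constant by Theorem \ref{thm:contract}.

Suppose that $k$ has characteristic $0$, and choose $x \in A(k)$. The family and the point $x$ are defined over a finitely generated $R$-subalgebra $B \subset k$. Let $f : A_B \to M_h \otimes B$ be the resulting morphism and $b : A_B \to \Spec B$ the projection. The residue fields of the closed points of $\Spec B$ are finite. By the previous case, $f$ and $f \circ x \circ b$ agree on the fibers above these points. Their equalizer is thus a closed subscheme of $A_B$ containing all closed points. As $A_B$ is reduced and of finite type over $\Z$, we get $f = f \circ x \circ b$. So $f \otimes_B k$ is constant.
\end{proof}

\section{Base loci of a locally symmetric variety}\label{section:loci}

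This section proves Theorem \ref{thm:loci} and is independent of the previous ones. Write $X = \Gamma \backslash \Sigma$, where the domain $\Sigma$ has dimension $d$ and rank $r \geq 2$. The identity component $G$ of $\Aut(\Sigma)$ is a simple Lie group with trivial center, and $\Gamma_0 := \Gamma \cap G$ has finite index in $\Gamma$. Norms and volumes refer to the Bergman metric. We use the following classical facts (see \cite[Chapters 2--5 and Appendix III]{mok}).

\begin{enumerate}
\item[(a)] The holomorphic sectional curvature is bounded above by a negative constant. The induced metric on $\Stru(1)$ over $\Proj\Omega^1_X$ has semipositive curvature, which is positive definite outside $\Charac$.
\item[(b)] There is a totally geodesic polydisk $\Delta^r \subset \Sigma$, and the action of $\SU(1,1)^r$ on it is induced by a homomorphism $\SU(1,1)^r \to G$. The tangent vectors of $\Sigma$ lying above $\Charac$ are the $G$-translates of the nonzero vectors $(v_1, \dots, v_{r-1}, 0) \in T_0\Delta^r$.
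\item[(c)] For every real $\theta$, some element of $G$ fixes $0$ and acts on $T_0\Sigma$ as multiplication by $e^{i\theta}$.
\end{enumerate}

\subsection{The stable base locus}

Let $m \geq 1$. A section of $\Stru(m)$ is an element $\sigma$ of $H^0(\bar X, \Sym^m \Omega^1_{\bar X}(\log D))$. We view it as a homogeneous polynomial of degree $m$ on each tangent space of $X$ or $\Sigma$, and we write $\lVert \sigma \rVert$ for the maximum of its modulus on the unit sphere.

\begin{lem}\label{lem:integrable}
Holomorphic sections of $T_{\bar X}(-\log D)$ have locally bounded norm on $\bar X$. Moreover, $X$ has finite volume and $\ln(1 + \lVert \sigma \rVert^2)$ is integrable on $X$.
\end{lem}

\begin{proof}
Take a chart $\Delta^d \subset \bar X$ in which $D = \{z_1 \cdots z_a = 0\}$. By compactness, it suffices to work where all $\lvert z_j \rvert < 1/2$. The letter $C$ denotes various positive constants. Set $e_j := z_j \partial_{z_j}$ and $t_j := -\ln \lvert z_j \rvert$ for $j \leq a$, and $e_j := \partial_{z_j}$ for $j > a$. By (a) and the Ahlfors--Schwarz lemma in each variable, $\lVert e_j \rVert \leq C/t_j$ for $j \leq a$ and $\lVert e_j \rVert \leq C$ for $j > a$. This proves the first claim.

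The Gram matrix of $(e_j)$ is thus bounded, and its determinant $F$ satisfies $F \leq C \prod_{j \leq a} t_j^{-2}$. Its smallest eigenvalue is at least $F/C$. Since $\sigma$ has bounded coefficients in this frame, $\lVert \sigma \rVert^2 \leq C F^{-m}$. As $F$ is bounded, we get
\[ F \cdot \big(1 + \ln(1 + \lVert \sigma \rVert^2)\big) \leq C F^{3/4} \leq C \prod_{j \leq a} t_j^{-3/2}. \]
Up to a constant, the volume form is $F$ times the Lebesgue measure in the coordinates $(t_j, \arg z_j)_{j \leq a}$ and $(z_j)_{j > a}$. The right-hand side is integrable for this Lebesgue measure, which proves the other two claims.
\end{proof}

In particular, $\Gamma_0$ is a lattice in $G$. As in Mok's work, we use Moore's theorem \cite{moore}: every closed noncompact subgroup of $G$ acts ergodically on $\Gamma_0 \backslash G$. We replace Mok's integration by parts by an averaging argument, of the kind used in Liouville theorems for foliations (compare \cite{garnett}).

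\begin{prop}\label{prop:vanish}
The form $\sigma$ vanishes on $\Charac$.
\end{prop}

\begin{proof}
Let $v = (v_1, \dots, v_{r-1}, 0) \in T_0\Delta^r$ be a unit vector. By (b), we must show that the continuous function $\varphi(\gamma) := \sigma(\gamma_* v)$ on $\Gamma_0 \backslash G$ is zero. By Lemma \ref{lem:integrable}, $U := \ln(1 + \lvert \varphi \rvert^2)$ is integrable for the invariant measure.

Let $H \subset G$ be the image of the last factor $\SU(1,1)$. For $z \in \Delta$, let $v_z$ be the vector at $(0, \dots, 0, z)$ with the same coordinates as $v$. An element of $H$ sending $0$ to $(0, \dots, 0, z)$ sends $v$ to $v_z$. Choose such elements $\eta_z$, continuously in $z$. For $\gamma \in G$, the function
\[ \psi_\gamma(z) := \sigma(\gamma_* v_z) = \varphi(\gamma \eta_z) \]
is holomorphic on $\Delta$. The Laplacian of $\ln(1 + \lvert \psi_\gamma \rvert^2)$ is $4\lvert \psi_\gamma' \rvert^2 / (1 + \lvert \psi_\gamma \rvert^2)^2$. Hence
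\[ U(\gamma) \leq \frac{1}{2\pi} \int_0^{2\pi} U(\gamma\, \eta_{e^{i\theta}/2}) \, d\theta, \]
with equality only if $\psi_\gamma$ is constant. Both sides are continuous in $\gamma$. By right invariance of the measure, they have the same finite integral over $\Gamma_0 \backslash G$. So equality holds everywhere and every $\psi_\gamma$ is constant.

Thus $\varphi$ is right invariant under $H$ and under its closure, which is not compact. By Moore's theorem, $\varphi$ is constant. By (c), this constant is unchanged by multiplication by any $e^{im\theta}$, so it is zero.
\end{proof}

\subsection{The augmented base locus}

We need the moving Seshadri constant $\epsilon(\lVert L \rVert; y)$ at a point $y$ of a smooth complex projective variety \cite[\S 6]{elmnp}. It is a continuous function of the real numerical class of $L$, homogeneous of degree one, and it vanishes if $y \in \B_+(L)$. It is at least $s$ if $L$ is a line bundle whose sections generate the $s$-jets at $y$, with $s \geq 1$. In the proof below, the extension of the metric by the Schwarz lemma is as in \cite{cadorel}, and the construction of jets is Demailly's \cite{demailly}.

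\begin{proof}[Proof (of Theorem \ref{thm:loci})]
Proposition \ref{prop:vanish} gives $\Charac \subset \B \subset \B_+$. It remains to show that a point $y \in \Proj\Omega^1_X \setminus \Charac$ is not in $\B_+$. Set $P := \Proj\Omega^1_{\bar X}(\log D)$, $N := \dim P$ and $L := \Stru(1)$.

The local weights of the metric of $L$ are the functions $\ln \lVert e \rVert^2$, where $e$ is a local frame of $L^{-1}$. They are plurisubharmonic over $X$ by (a), and locally bounded above on $P$ by Lemma \ref{lem:integrable}. So they extend as plurisubharmonic functions, and they define a singular metric on $L$ with semipositive curvature.

Near $y$, this metric is smooth with positive definite curvature. Take coordinates $w$ centered at $y$, and a cutoff function $\chi$ which has small support and equals $1$ near $y$. For $\delta > 0$ small, the curvature remains semipositive after adding $\delta \chi \ln \lvert w \rvert^2$ to the weights. Let $\mathcal{J}_m$ be the multiplier ideal of the resulting metric on $L^{m}$. For $m$ large, it coincides near $y$ with $\mathfrak{m}_y^{s+1}$, where $s := \lfloor \delta m \rfloor - N$.

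Fix an ample line bundle $M$ on $P$ and set $L_m := K_P \otimes M \otimes L^m$. Nadel's vanishing theorem \cite{nadel} gives $H^1(P, L_m \otimes \mathcal{J}_m) = 0$. So $L_m$ generates the $s$-jets at $y$, and $\epsilon(\lVert L_m \rVert; y) \geq \lfloor \delta m \rfloor - N$. Dividing by $m$ and letting $m$ tend to infinity, we obtain $\epsilon(\lVert L \rVert; y) \geq \delta$. Hence $y \notin \B_+$.
\end{proof}

\end{document}
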